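\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rnd}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\own}{own}

\begin{document}

\title[Stanley trees and the Goulden--Rattan conjecture]
{Stanley trees of arbitrary type \\ and the Goulden--Rattan \\
positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E10; Secondary: 05A19, 05C05, 20C30}

\begin{abstract}
The normalized character of the symmetric group on a cycle is the sum of a
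top-degree part, which counts decorated plane trees, and a remainder, which
counts maps of positive genus. Trokowska and \'Sniady found a bijection
between the trees of strictly positive type and minimal factorizations of a
cycle, as a first step towards the positivity conjectures for the remainder.
We extend their theorem to trees of arbitrary type, by a short bijection
with a Cartesian product. We then prove the Goulden--Rattan positivity
conjecture for the remainder, in all genera, and determine which
coefficients of the Goulden--Rattan polynomials are non-zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normalized characters and Stanley polynomials}

Let $\lambda$ be a Young diagram with $N$ boxes. Its \emph{normalized
character} on a cycle of length $k\leq N$ is
\[
 \Ch_k(\lambda)=N(N-1)\cdots(N-k+1)\,
 \frac{\chi^\lambda(k,1^{N-k})}{\chi^\lambda(1^N)},
\]
and $\Ch_k(\lambda)=0$ for $k>N$. Suppose that
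$\lambda=\mathbf p\times\mathbf q$ has $p_i$ rows of length $q_i$, where
$q_1\geq q_2\geq\cdots$. Then $\Ch_k$ is a polynomial of degree $k+1$ in
$\mathbf p$ and $\mathbf q$, called the \emph{Stanley polynomial}. By the
Stanley--F\'eray formula \cite{Feray2010}, its coefficients in degree
$k+1-2g$ count, up to sign, certain decorated one-face maps of genus $g$.
The part of degree $k+1$ is the \emph{free cumulant} $R_{k+1}$. Thus the
two summands in
\[ \Ch_k=R_{k+1}+(\Ch_k-R_{k+1}) \]
come from plane trees and from maps of positive genus, respectively. This
paper contains one theorem about each of them.

\subsection{Stanley trees and minimal factorizations}

Consider a plane tree whose vertices are properly colored black and white.
Its black vertices are labeled $1,\dots,n$ and its edges are labeled
$1,\dots,k$. It is a \emph{Stanley tree of type} $b=(b_1,\dots,b_n)$ if,
for each $i$, exactly $b_i$ white vertices have $i$ as their largest
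neighbor. In this case
\begin{equation}\label{eq:k}
 k=b_1+\cdots+b_n+n-1 .
\end{equation}
Let $\mathcal T_b$ be the set of such trees; it is empty if $b_n=0$. The
coefficient of $p_1\cdots p_nq_1^{b_1}\cdots q_n^{b_n}$ in $R_{k+1}$ is
$\pm|\mathcal T_b|/(k-1)!$; see \cite{Rattan2008,TS}.

Let $a=(a_1,\dots,a_n)$ be integers with $a_i\geq 2$ and
$\sum_i(a_i-1)=k-1$. A \emph{minimal factorization of type $a$} is a tuple
$(\sigma_1,\dots,\sigma_n)$ in $\Sym{k}$ such that $\sigma_i$ is a cycle
of length $a_i$ and $\sigma_1\cdots\sigma_n$ is a cycle of length $k$. We
write $\mathcal C_a$ for the set of these tuples. Biane \cite{Biane1996}
showed that $|\mathcal C_a|=(k-1)!\,k^{n-1}$.

The main theorem of Trokowska and \'Sniady \cite{TS} is a bijection between
$\mathcal T_b$ and $\mathcal C_a$ for
\begin{equation}\label{eq:TS}
 n\geq2,\qquad b_1,\dots,b_n\geq 1,\qquad
 a=(b_1+1,\,b_2+2,\dots,b_{n-1}+2,\,b_n+1).
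\end{equation}
They point out that no direct bijection with a Cartesian product was known
to them. For types with zero entries they refer to an algebraic calculation
based on \cite{DFS}. Their stated motivation is the conjecture which we
recall next.

\subsection{Kerov polynomials and Goulden--Rattan polynomials}

There is a polynomial $K_k$, the \emph{Kerov polynomial}, such that
$\Ch_k=K_k(R_2,R_3,\dots)$ on all Young diagrams \cite{Biane2003}. Kerov
conjectured that its coefficients are non-negative. This was proved by
F\'eray \cite{Feray2009}; see also \cite{DFS}. Goulden and Rattan \cite{GR}
introduced new variables by
\begin{equation}\label{eq:C}
 C(t)=\sum_{m\geq0}C_mt^m=\Big(1-\sum_{i\geq2}(i-1)R_it^i\Big)^{-1},
\end{equation}
so that $C_0=1$, $C_1=0$, and $C_2,C_3,\dots$ freely generate the same
algebra as $R_2,R_3,\dots$. The \emph{Goulden--Rattan polynomial} $L_k$ is
defined by
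\[ K_k-R_{k+1}=L_k(C_2,C_3,\dots). \]

\begin{example}
We have $L_1=L_2=0$, $L_3=C_2$, $L_4=\frac52C_3$, and
\[
 L_5=5C_4+8C_2,\qquad L_6=\tfrac{35}{4}C_5+42C_3,\qquad
 L_7=14C_6+\tfrac{469}{3}C_4+\tfrac{203}{3}C_2^2+180C_2 .
\]
\end{example}

The \emph{Goulden--Rattan conjecture} \cite[Conjecture~2.4]{GR} asserts
that all coefficients of $L_k$ are non-negative. By \eqref{eq:C} it implies
Kerov's conjecture. We say that a monomial $C_{m_1}\cdots C_{m_\ell}$ in
$L_k$ has \emph{genus} $g$ if $m_1+\cdots+m_\ell=k+1-2g$. The conjecture
was known in genus $1$ by a formula of \'Sniady \cite{Sniady2006}. Goulden
and Rattan proved it in genus $2$ and for the linear terms, and checked it
for $k\leq25$. Marciniak \cite{Marciniak} proved it for the coefficient of
$C_2^2$. We know of no further cases in the literature.

\subsection{The main results and the methods}

Theorem~\ref{thm:trees} removes the assumption that the type is strictly
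positive and gives a direct bijection with a Cartesian product. Its tools
are classical: Foata's decomposition of a word at its left-to-right maxima
\cite[Chapter~10]{Lothaire}, and the encoding of trees by functions due to
E\u{g}ecio\u{g}lu and Remmel \cite{ER}.

Theorem~\ref{thm:GR} proves the Goulden--Rattan conjecture in full. We
start from the residue formula for $K_k$ in \cite{Biane2003}, and we use
the change of variable from \cite{GR,Biane2006}. The new step is to express
the generating series of all the $K_k$ through the solution of a single
linear differential equation with shifted argument. Its coefficient is the
step function which rounds a real number to the nearest integer. The
expression is bilinear in the solution and in its image under a change of
signs. To control these signs we borrow a standard device of the WKB
method: the product of two conjugate solutions is the exponential of the
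even part of a solution of the Riccati equation.

\subsection{Outlook}

Our treatment of positive genus is not bijective, and it would be
interesting to read formula \eqref{eq:catalan} in terms of maps. We obtain
one of the conjectures of Lassalle (Corollary~\ref{cor:Q}). We do not prove
his conjectures on expansions in monomial symmetric functions
\cite[Conjectures~2 and~7]{Lassalle}.

\subsection{Overview of the paper}

The results are stated in Section~\ref{sec:main}, and the bijection is
constructed in Section~\ref{sec:bijection}. The remaining sections do not
depend on it. Section~\ref{sec:ode} relates the characters to the
differential equation, Section~\ref{sec:positive} shows that two auxiliary
series are positive, and Section~\ref{sec:conclusion} completes the proof
of the conjecture.

\section{The main results: all types of trees and all genera}
\label{sec:main}

We write $[d]=\{1,\dots,d\}$.

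\begin{thm}\label{thm:trees}
Let $n\geq2$, $b_1,\dots,b_{n-1}\geq0$ and $b_n\geq1$ be integers, and let
$k$ be given by \eqref{eq:k}. For $2\leq i\leq n-1$ set
\[
 d_i=\begin{cases} k&\text{if } b_i\geq1,\\
 \sum_{j>i}(b_j+1)&\text{if } b_i=0.\end{cases}
\]
The construction of Section~\ref{sec:bijection} gives a bijection
\[
 \mathcal T_b\longrightarrow \Sym{k}\times[d_2]\times\cdots\times[d_{n-1}].
\]
For any $a_1,\dots,a_n\geq2$ with $\sum_i(a_i-1)=k-1$ it also gives a
bijection $\mathcal C_a\to\Sym{k}\times[k]^{n-2}$. Hence it embeds
$\mathcal T_b$ into $\mathcal C_a$, and the embedding is onto if
$b_2,\dots,b_{n-1}\geq1$.
\end{thm}

In the case \eqref{eq:TS} this recovers the theorem of \cite{TS}. We do not
claim that the two bijections coincide.

\begin{thm}\label{thm:GR}
The Goulden--Rattan conjecture is true. More precisely, let $k\geq1$,
$\ell\geq0$ and $m_1,\dots,m_\ell\geq2$. The coefficient of
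$C_{m_1}\cdots C_{m_\ell}$ in $L_k$ is strictly positive if
\[
 m_1+\cdots+m_\ell=k+1-2g \quad\text{and}\quad 1\leq\ell\leq 2g-1
\]
for some integer $g$, and it is zero otherwise.
\end{thm}

Define $Q_2,Q_3,\dots$ by $C(t)=\exp\sum_{i\geq2}Q_it^i$. Each $C_m$ has
non-negative coefficients as a polynomial in the $Q_i$, so we obtain
\cite[Conjecture~5]{Lassalle}.

\begin{corollary}\label{cor:Q}
The difference $K_k-R_{k+1}$ is a polynomial in $Q_2,Q_3,\dots$ with
non-negative coefficients.
\end{corollary}

The proof of Theorem~\ref{thm:GR} does not use F\'eray's positivity
theorem, so it also gives a new proof of that theorem for cycles.

\section{The bijection}\label{sec:bijection}

The \emph{spine} of a Stanley tree is the path from the black vertex $n$ to
the black vertex $1$. Walk counterclockwise around the tree, starting along
the first edge of the spine, and record each edge label at its first visit.
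This identifies $\mathcal T_b$ with the product of $\Sym{k}$ and the set of
\emph{shapes}, that is, Stanley trees of type $b$ with the edge labels
erased. It remains to encode the shapes.

\subsection{The first step: from a shape to a family of lists}

The \emph{star $i$} consists of the black vertex $i$, the $b_i$ white
vertices whose largest neighbor is $i$, and the edges between them. Every
edge outside the stars joins the black vertex of some star to a white
vertex of a star with a larger label. Contracting the stars gives a tree on
$[n]$, which we root at $n$. We call $i<n$ \emph{low} if it is smaller than
its parent, and \emph{high} otherwise. The edge from the star $i$ to its
parent is the \emph{stem} of $i$. It is attached to the black vertex of the
star $i$ if $i$ is low, and to a white vertex if $i$ is high. In
particular,
\begin{equation}\label{eq:zero-low}
 b_i=0 \quad\Longrightarrow\quad i \text{ is low.}
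\end{equation}

A \emph{corner} of a star is an angle at one of its vertices between
consecutive edges, where only the edges of the star and its stem are taken
into account. We number the corners of each color counterclockwise,
starting from the stem, as follows:
\[
\begin{array}{l|c|c}
 &\text{white corners}&\text{black corners}\\ \hline
 i \text{ low}&1,\dots,b_i&0,1,\dots,b_i\\
 i \text{ high}&0,1,\dots,b_i&1,\dots,b_i
\end{array}
\]
The white corners of the star $n$ are numbered $1,\dots,b_n$, starting from
the one on the spine. Nothing is attached to its black corners.

In each corner we write the list of the children attached there, in the
counterclockwise order. The resulting family has three properties.
\begin{enumerate}
\item[(L1)] The entries in the white corners of the star $i$ are smaller
than $i$, and those in its black corners are larger than $i$.
\item[(L2)] Each $i<n$ occurs exactly once, the resulting parent relation
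is a tree rooted at $n$, and \eqref{eq:zero-low} holds.
\item[(L3)] The path from $1$ to $n$ enters the star $n$ at its white
corner $1$.
\end{enumerate}
Conversely, given such a family, we glue the stars along their stems. By
(L1) the largest neighbor of each white vertex of the star $i$ is $i$.
Hence the families with (L1)--(L3) are in bijection with the shapes.

\subsection{The second step: from the lists to a slot tree}

Let $S$ be a finite set of \emph{slots}. Suppose that each slot $\xi$ has
an \emph{owner} $\own(\xi)\in[n]$, and that one slot $\xi_*$ owned by $n$
is distinguished. A \emph{slot tree} is a function $\phi\colon[n-1]\to S$
such that iterating $\own\circ\,\phi$ leads from every vertex to $n$, and
such that the last slot used on the way from $1$ to $n$ is $\xi_*$.

For Stanley trees we take
\[
 S=\{(i,r): i<n,\ 0\leq r\leq b_i\}\cup\{(n,r):1\leq r\leq b_n\},
\]
with $\own(i,r)=i$ and $\xi_*=(n,1)$. Note that $|S|=k$. A corner of the
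star $i$ with the number $r$ is said to \emph{belong} to the slot $(i,r)$.

Let $j$ be an entry of the list in a white corner which belongs to $\xi$.
If some entry to the left of $j$ is larger than $j$, let $h$ be the nearest
one and set $\phi(j)=(h,0)$. Otherwise set $\phi(j)=\xi$. For black corners
we use the same rule with ``smaller'' in place of ``larger''.

\begin{lem}\label{lem:lists}
This is a bijection between the families with {\rm(L1)--(L3)} and the slot
trees such that $\own(\phi(i))>i$ whenever $b_i=0$.
\end{lem}

\begin{proof}
Iterating the rule moves an entry to the left in its list, and then to the
slot of this list. So $\phi$ is a slot tree. By (L1), $i$ is low if and
only if $\own(\phi(i))>i$.

Conversely, take $\phi$ as in the statement and use this equivalence to
declare each $i<n$ low or high. For a slot $\xi$, let $j_1<\dots<j_p$ be
the elements of $\phi^{-1}(\xi)$ which are smaller than $\own(\xi)$. Define
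recursively the word
\begin{equation}\label{eq:word}
 w^-(\xi)=j_1\,w^-(j_1,0)\ j_2\,w^-(j_2,0)\ \cdots\ j_p\,w^-(j_p,0).
\end{equation}
Define $w^+(\xi)$ in the same way from the elements larger than
$\own(\xi)$, taken in the decreasing order. Write $w^-(\xi)$ in the white
corner and $w^+(\xi)$ in the black corner which belong to $\xi$, whenever
these corners exist.

The words which have no corner are $w^-(i,0)$ for low $i$, and $w^+(i,0)$
for high $i$. These are exactly the words which the recursion inserts after
the letter $i$. Hence every $i<n$ occurs exactly once in the lists. The
owner of its list is a proper ancestor of $i$ for $\phi$, and (L1)--(L3)
follow.

All letters of $w^-(j_q,0)$ are smaller than $j_q$. Therefore
\eqref{eq:word} is the unique decomposition of $w^-(\xi)$ at its
left-to-right maxima. These maxima are the letters with no larger letter to
their left, and for any other letter the nearest larger letter to its left
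lies in the same block $j_q\,w^-(j_q,0)$. The same holds for $w^+$ and
minima. By induction on the length of a list, the two constructions are
mutually inverse.
\end{proof}

\subsection{The third step: from a slot tree to a function}

The following is the bijection of \cite{ER}, with the slots carried along.

\begin{lem}\label{lem:ER}
For any set of slots there is a bijection $\phi\mapsto\psi$ from the slot
trees to all functions $\{2,\dots,n-1\}\to S$, such that for
$2\leq i\leq n-1$
\[ \own(\phi(i))>i\iff\own(\psi(i))\geq i. \]
\end{lem}

\begin{proof}
Let $1=v_0,v_1,\dots,v_p,n$ be the path from $1$ to $n$. For $q\in[p]$ let
$\xi_q=\phi(v_{q-1})$, which is a slot of $v_q$. Cut the word
$v_1\cdots v_p$ before each left-to-right maximum. For each block
$v_q\cdots v_r$ set $\psi(v_r)=\xi_q$, and let $\psi=\phi$ elsewhere. The
blocks are then exactly the cycles of $\own\circ\,\psi$.

To invert this, write each cycle starting from its largest element, and
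arrange the cycles so that these elements increase. This recovers the path.
The slot $\xi_q$ is the value of $\psi$ at the predecessor of $v_q$ in its
cycle, and $\phi(v_p)=\xi_*$. This procedure produces a slot tree from an
arbitrary function $\psi$.

At the last vertex of a block both inequalities in the statement hold. At
any other vertex $\psi(i)=\phi(i)$, and $\own(\phi(i))\neq i$.
\end{proof}

\begin{example}
Let $b=(1,0,1,1)$, so that there are $d_2d_3=4\cdot6$ shapes. Suppose that
the only non-empty list is $3,1,2$, in the white corner of the star $4$.
Then $\phi(3)=(4,1)$ and $\phi(1)=\phi(2)=(3,0)$. The path is $1,3,4$, and
$\psi(2)=\psi(3)=(3,0)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The inequality $\own(\phi(1))>1$ always holds. By Lemmas~\ref{lem:lists}
and~\ref{lem:ER}, the shapes therefore correspond to the functions $\psi$
such that $\own(\psi(i))\geq i$ whenever $b_i=0$. Number the slots
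$1,\dots,k$ in the decreasing lexicographic order. The allowed values of
$\psi(i)$ are then $1,\dots,d_i$, which proves the first claim.

To a tuple of cycles of lengths $a_1,\dots,a_n$ in $\Sym{k}$ associate the
graph in which a black vertex $i$ is joined to the elements of $\sigma_i$,
regarded as white vertices. It has $k+n$ vertices and $k+n-1$ edges. If the
product is a long cycle, the graph is connected and hence is a tree.
Conversely, if it is a tree, write $\sigma_i$ as a product of $a_i-1$
transpositions. All these transpositions form a tree on $[k]$, so their
product is a long cycle \cite{Denes}. Thus $\mathcal C_a$ is the set of
such trees with a cyclic order around each black vertex.

Root the tree at the black vertex $n$, and regard each white vertex as a
slot owned by its parent. A vertex $i<n$ owns $a_i-1$ slots, which we order
cyclically starting after the parent of $i$. The vertex $n$ owns $a_n$
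slots, which we order starting from the slot $\xi_*$ on the path to the
black vertex $1$. An element of $\mathcal C_a$ is now the same as a slot
tree together with a labeling of the $k$ slots by $[k]$. It remains to
apply Lemma~\ref{lem:ER}.
\end{proof}

\section{The characters and a differential equation}\label{sec:ode}

\subsection{Notation}

Let $\A=\mathbb R[C_2,C_3,\dots]$ and let $x$ be a new variable. Put
\[
 c_j=C_{j-1}x^j\quad(j\geq1),\qquad c=\sum_{j}c_j=xC(x).
\]
Thus $c_1=x$ and $c_2=0$. From now on all sums over $j$ run over $j\geq1$.
We consider the series
\[
 Z=\frac1x-\sum_{k\geq1}kK_kx^k,\qquad F=\sum_{k\geq1}kL_kx^k .
\]
By \eqref{eq:C} we have $1/c=1/x-\sum_{k\geq1}kR_{k+1}x^k$, so
\begin{equation}\label{eq:F}
 F=\frac1c-Z .
\end{equation}
Let $f\mapsto\ol f$ be the involutive automorphism of $\A((x))$ given by
$x\mapsto-x$ and $C_m\mapsto(-1)^mC_m$. It multiplies each monomial by a
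sign, and $\ol{c_j}=-c_j$.

For a real number $s$ let $\rnd s=\lfloor s+\frac12\rfloor$. This function
is non-decreasing, and $\rnd{s+j}=\rnd s+j$. Away from the half-integers it
is odd. We will use functions of $s$ with values in $x^{-1}\A[[x]]$, in
which the coefficient of each power of $x$ is a polynomial in $s$ on each
interval $[m-\frac12,m+\frac12)$, $m\in\mathbb Z$. Continuity, derivatives
and integrals are understood coefficientwise. Identities with derivatives
are asserted away from the half-integers.

\subsection{The differential equation}

Let $U\colon[0,\infty)\to1+x\A[[x]]$ be the continuous solution of
\begin{equation}\label{eq:U}
 U'(s)=\rnd s\,J(s),\qquad J(s)=\sum_jc_jU(s+j),\qquad U(0)=1 .
\end{equation}
It exists and is unique, because the coefficient of $x^d$ in $J$ involves
only the coefficients of lower powers of $x$ in $U$. Note that $U=1$ on
$[0,\frac12]$. Define
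\begin{equation}\label{eq:W1}
 W=J(0)-\sum_jc_j\int_0^jU'(s)\,\ol U(j-s)\,ds .
\end{equation}
Substitute $J(0)=c+\sum_jc_j\int_0^jU'(s)\,ds$ and
$\ol U(j-s)=1+\int_0^{j-s}\ol U'(r)\,dr$. This gives
\begin{equation}\label{eq:W2}
 W=c-\sum_jc_j\iint_{\Delta_j}U'(s)\,\ol U'(r)\,ds\,dr,
\end{equation}
where $\Delta_j=\{(s,r):s,r\geq0,\ s+r\leq j\}$. The involution fixes each
double integral, so
\begin{equation}\label{eq:Wodd}
 \ol W=-W .
\end{equation}

The rest of this section is devoted to the following identity.

\begin{propos}\label{prop:ZW}
We have $ZW=1$.
\end{propos}

\subsection{The residue formula}

Let $G(z)=z^{-1}+\cdots$ be the series in $z^{-1}$ such that $t=G(z)$ is
equivalent to
\[ z=t^{-1}+\sum_{i\geq2}R_it^{i-1}. \]
We use this substitution to identify $\A((t))$ with $\A((z^{-1}))$, and we
write $\Res f=[z^{-1}]f$. The only result about characters which we need is
the following formula \cite[Theorem~5.1]{Biane2003}; see also
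\cite[Theorem~1.2]{GR}:
\begin{equation}\label{eq:biane}
 K_k=-\frac1k\Res\prod_{i=0}^{k-1}\frac1{G(z-i)}\qquad(k\geq1).
\end{equation}

By \eqref{eq:C}, the derivation $D=-\frac{d}{dz}$ equals
$t^2C(t)\frac{d}{dt}$. That is,
\begin{equation}\label{eq:D}
 Dt^m=m\sum_jC_{j-1}t^{m+j}\qquad(m\in\mathbb Z).
\end{equation}
The operator $e^{\tau D}$ is the shift $f(z)\mapsto f(z-\tau)$. It
preserves the leading term of a series, and each coefficient of
$e^{\tau D}f$ is a polynomial in $\tau$.

The functional $\Res$ vanishes on $t^2\A[[t]]$ and on the image of $D$. By
\eqref{eq:D}, $\Res(t^{m+1}C(t))=0$ for $m\neq0$, while $\Res(tC(t))=1$.
Consequently
\begin{equation}\label{eq:coef}
 [t^{-m}]f=\sum_jC_{j-1}\Res(t^{m+j}f).
\end{equation}

Define $P_k\in\A((t))$ for all $k\in\mathbb Z$ by
\begin{equation}\label{eq:P}
 P_0=1,\qquad e^DP_k=tP_{k+1}.
\end{equation}
The leading term of $P_k$ is $t^{-k}$. For $k\geq1$ the series $P_k$ is the
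product in \eqref{eq:biane}. Moreover $\Res P_{-1}=1$, and $\Res P_k=0$ for
$k=0$ and for $k\leq-2$. Hence
\begin{equation}\label{eq:Z}
 Z=\sum_{k\in\mathbb Z}x^k\Res P_k .
\end{equation}

\subsection{Two interpolating functions}

For $s\in\mathbb R$ write $m=\rnd s$ and $\tau=s-m+\frac12\in[0,1)$.
Replacing $s$ by $s+j$ replaces $m$ by $m+j$ and does not change $\tau$.
Define
\[
 I(s)=\sum_{k\in\mathbb Z}x^{k-m}\Res\big(t^me^{\tau D}P_k\big),\qquad
 M(s)=\sum_{k\geq0}x^{k-m}\,[t^{-m}]\,e^{\tau D}P_k .
\]
Only the terms with $k\geq m-1$ contribute to $I(s)$, and only those with
$k\geq m$ contribute to $M(s)$. So $I(s)\in x^{-1}\A[[x]]$ and
$M(s)\in\A[[x]]$.

\begin{lem}\label{lem:I}
For $s\geq0$ we have $I(s)=Z\,\ol U(s)$ and $M(s)=-Z\,\ol J(s)$.
\end{lem}

\begin{proof}
By \eqref{eq:P} we have $t^me^DP_k=t^{m+1}P_{k+1}$. So the formula for $I$
takes the same value at $(m,\tau)=(m,1)$ as at $(m+1,0)$, and $I$ is
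continuous. Since $\Res(t^mDf)=-\Res(f\,Dt^m)$, equation \eqref{eq:D} gives
\[ I'(s)=-\rnd s\sum_jc_jI(s+j). \]
The residue is invariant under shifts, so $I(0)=Z$ by \eqref{eq:Z}.
Applying the involution to \eqref{eq:U}, we see that $Z\ol U$ satisfies the
same equation and the same initial condition. The two functions therefore
agree on $[0,\infty)$, by induction on the power of $x$.

If $s\geq0$ then $m\geq0$, and the sum defining $M(s)$ may be extended to
all $k\in\mathbb Z$. Now \eqref{eq:coef} yields
\[
 M(s)=\sum_jc_jI(s+j)=Z\sum_jc_j\ol U(s+j)=-Z\,\ol J(s).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:M}
The function $M$ is continuous on $\mathbb R$, except for a jump of size
$+1$ at $s=-\frac12$. It satisfies
\[ M'(s)=-\sum_jc_j\rnd{s+j}M(s+j). \]
Each of its coefficients vanishes for all sufficiently negative $s$.
\end{lem}

\begin{proof}
By \eqref{eq:P}, the left limit of $M$ at $m+\frac12$ is
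\[ \sum_{k\geq1}x^{k-m-1}[t^{-m-1}]P_k . \]
The value $M(m+\frac12)$ is the same sum over $k\geq0$. The extra term is
$1$ if $m=-1$, and $0$ otherwise. The differential equation follows from
\[ [t^{-m}]Df=-\sum_j(m+j)C_{j-1}[t^{-m-j}]f, \]
which is a consequence of \eqref{eq:D}. Finally, $M(s)$ is divisible by
$x^{-m}$ when $m\leq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ZW}]
For $s\leq j$ put $h_j(s)=\rnd sM(s)U(j-s)$. Since $\rnd{\cdot}$ is odd,
\eqref{eq:U} and Lemma~\ref{lem:M} show that for $s<0$
\[
 \frac{d}{ds}\big(M(s)U(-s)\big)=\sum_jc_j\big(h_j(s)-h_j(s+j)\big).
\]
We integrate over $(-\infty,0]$; for each coefficient this is an integral
over a bounded interval. The function $M(s)U(-s)$ has a single jump, of
size $U(\frac12)=1$. Hence
\[ M(0)-1=-\sum_jc_j\int_0^jh_j(s)\,ds . \]
Only the values of $M$ on $[0,\infty)$ occur here. By Lemma~\ref{lem:I} and
the equality $\ol U'(s)=\rnd s\ol J(s)$, we get
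\[
 1=-Z\Big(\ol J(0)+\sum_jc_j\int_0^j\ol U'(s)\,U(j-s)\,ds\Big)=-Z\,\ol W,
\]
where the last step is \eqref{eq:W1}. It remains to use \eqref{eq:Wodd}.
\end{proof}

\section{The auxiliary series are positive}\label{sec:positive}

For $f,g\in\A[[x]]$ we write $f\preceq g$ if every monomial in
$x,C_2,C_3,\dots$ has a non-negative coefficient in $g-f$. The series
$f+\ol f$ is obtained from $f$ by doubling some terms and deleting the
others. Thus
\begin{equation}\label{eq:even}
 f\preceq g\quad\Longrightarrow\quad f+\ol f\preceq g+\ol g .
\end{equation}
Throughout this section $s,r\geq0$.

\subsection{The logarithmic derivatives}

We have $J(s)\in x+x^2\A[[x]]$, so $V(s)=J(s)/J(0)$ is a continuous
function with values in $1+x\A[[x]]$. By \eqref{eq:U},
\[ V'(s)=\sum_jc_j\rnd{s+j}V(s+j),\qquad V(0)=1 . \]
Let $u=U'/U$ and $v=V'/V$. Then $U(s)=\exp\int_0^su$ and
$V(s)=\exp\int_0^sv$, and the two differential equations become
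\begin{equation}\label{eq:riccati}
 u(s)=\sum_jc_j\rnd s\exp\int_s^{s+j}u,\qquad
 v(s)=\sum_jc_j\rnd{s+j}\exp\int_s^{s+j}v .
\end{equation}

\begin{lem}\label{lem:uv}
We have $0\preceq u(s)\preceq v(s)$ and $c\preceq v(s)$. Both $u(s)$ and
$v(s)$ are power series in the $c_j$.
\end{lem}

\begin{proof}
Both series are divisible by $x$. Suppose that $0\preceq u\preceq v$ holds
modulo $x^d$ on $[0,\infty)$. Then the exponentials in \eqref{eq:riccati}
satisfy $1\preceq\exp\int u\preceq\exp\int v$ modulo $x^d$. Since
$0\leq\rnd s\leq\rnd{s+j}$ and $x$ divides $c_j$, we obtain
$0\preceq u\preceq v$ modulo $x^{d+1}$. The same induction proves the last
claim. Finally, $c\preceq v(s)$ follows from \eqref{eq:riccati} because
$\rnd{s+j}\geq1$.
\end{proof}

\begin{lem}\label{lem:pair}
If $r\leq s$, then
\[ U(s)\ol U(r)\succeq 1,\qquad V(s)\ol V(r)\succeq e^{(s-r)c}. \]
\end{lem}

\begin{proof}
We have
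\[ V(s)\ol V(r)=\exp\Big(\int_r^sv+\int_0^r(v+\ol v)\Big). \]
By Lemma~\ref{lem:uv} and \eqref{eq:even}, the first integral is
$\succeq(s-r)c$ and the second is $\succeq0$. The argument for $U$ is the
same.
\end{proof}

\subsection{The two integrals}

Since $U'(s)=J(0)\rnd sV(s)$, equations \eqref{eq:W1} and \eqref{eq:W2} can
be written as
\begin{equation}\label{eq:twoforms}
 W=J(0)\,(1-A),\qquad W=c-J(0)\,\ol J(0)\,\Omega,
\end{equation}
where
\[
 A=\sum_jc_j\int_0^j\rnd sV(s)\,\ol U(j-s)\,ds,\qquad
 \Omega=\sum_jc_j\iint_{\Delta_j}\rnd s\rnd rV(s)\,\ol V(r)\,ds\,dr .
\]
The integrands have coefficients of both signs. In each integral the
negative ones disappear when a point is paired with its mirror image.

\begin{propos}\label{prop:Omega}
We have
\[
 \Omega\succeq\sum_jc_j\iint_{\Delta_j}\rnd s\rnd r
 \cosh\big((s-r)c\big)\,ds\,dr\succeq0 .
\]
\end{propos}

\begin{proof}
Let $r\leq s$ and $Y=V(s)\ol V(r)$. The points $(s,r)$ and $(r,s)$ together
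contribute $\rnd s\rnd r(Y+\ol Y)$. By Lemma~\ref{lem:pair},
\eqref{eq:even} and $\ol c=-c$, we have
$Y+\ol Y\succeq2\cosh((s-r)c)$.
\end{proof}

\begin{propos}\label{prop:A}
We have $A\succeq0$, and
\[ \frac1{(1-A)(1-\ol A)}\succeq1 . \]
\end{propos}

\begin{proof}
Put $\rho(s)=\rnd s\exp\int_0^s(v-u)$, so that $\rnd sV(s)=\rho(s)U(s)$. By
Lemma~\ref{lem:uv} we have $0\preceq\rho(r)\preceq\rho(s)$ whenever
$r\leq s$.

Let $j/2\leq s\leq j$, $r=j-s$ and $X=U(s)\ol U(r)$. The points $s$ and $r$
together contribute
\[
 \rho(s)X+\rho(r)\ol X=\big(\rho(s)-\rho(r)\big)X+\rho(r)\big(X+\ol X\big)
\]
to the $j$-th integral in $A$. Both terms on the right are $\succeq0$, by
Lemma~\ref{lem:pair} and \eqref{eq:even}. Hence $A\succeq0$.

The series $A$ is divisible by $x$, so $f=-\log(1-A)$ is well defined and
$f\succeq0$. The fraction in the statement is $\exp(f+\ol f)$, and
\eqref{eq:even} applies once more.
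\end{proof}

\section{Conclusion. Proof of Theorem~\ref{thm:GR}}\label{sec:conclusion}

Set
\[ \Theta=\frac{\Omega}{(1-A)(1-\ol A)} . \]
By Propositions~\ref{prop:Omega} and~\ref{prop:A} we have
$\Theta\succeq\Omega\succeq0$. The first equation in \eqref{eq:twoforms}
and \eqref{eq:Wodd} give $J(0)=W/(1-A)$ and $\ol J(0)=-W/(1-\ol A)$. So the
second equation becomes
\[ W=c+W^2\Theta . \]
We multiply it by $Z^2$ and use Proposition~\ref{prop:ZW} and \eqref{eq:F}:
\[ \Theta=Z(1-cZ)=\Big(\frac1c-F\Big)cF=F-cF^2 . \]
Since $x$ divides $c$, the equation $F=\Theta+cF^2$ has a unique solution
in $\A[[x]]$, which is given by the Catalan numbers:
\begin{equation}\label{eq:catalan}
 \sum_{k\geq1}kL_kx^k=F=\sum_{i\geq0}\frac1{i+1}\binom{2i}{i}\,
 c^i\,\Theta^{i+1}.
\end{equation}
Hence $F\succeq\Omega\succeq0$. This proves the Goulden--Rattan conjecture.

\medskip

It remains to find the non-zero coefficients. By Lemma~\ref{lem:uv} and
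\eqref{eq:catalan}, $F$ is a power series in $c_1,c_3,c_4,\dots$. We have
$\ol Z=-Z$ by Proposition~\ref{prop:ZW} and \eqref{eq:Wodd}, so
$\ol F=-F$. Thus only monomials of odd degree in the $c_j$ occur in $F$.
Now
\[
 x^kC_{m_1}\cdots C_{m_\ell}=c_1^{\,e}\,c_{m_1+1}\cdots c_{m_\ell+1},
 \qquad e=k-\ell-(m_1+\cdots+m_\ell).
\]
If this monomial occurs in $F$, then $e\geq0$ and $e+\ell=2g-1$ for some
integer $g$. Equivalently, $m_1+\cdots+m_\ell=k+1-2g$ and $\ell\leq2g-1$.
Moreover $\ell\geq1$. Indeed, $\rnd s\rnd r=0$ almost everywhere on
$\Delta_1$, so every monomial of $\Omega$, and hence of $F$, contains some
$c_j$ with $j\geq3$.

Conversely, suppose that these conditions hold, and let $j=m_1+1\geq3$. The
monomial occurs with a positive coefficient in $c_jc^{2g-2}$, and
\[ \iint_{\Delta_j}\rnd s\rnd r\,(s-r)^{2g-2}\,ds\,dr>0 . \]
By Proposition~\ref{prop:Omega} its coefficient in $\Omega$ is strictly
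positive, and so is its coefficient in $F$. This completes the proof. \qed

\begin{example}
The coefficient of $c_k$ in \eqref{eq:catalan} is
\[
 \iint_{\Delta_k}\rnd s\rnd r\,ds\,dr=\frac12\sum_{i=1}^{k}i(k-i)^2
 =\frac{k^2(k^2-1)}{24}.
\]
So the genus one part of $L_k$ is $\frac{k^3-k}{24}C_{k-1}$, which is the
formula of \cite{Sniady2006}. For a non-linear check, keep only the powers
of $c_3$. Then \eqref{eq:W2} gives $W=c_3+3c_3^3+738c_3^5+\cdots$, and the
relation $cWF=W-c$ gives $F=3c_3+729c_3^3+\cdots$. The coefficient of
$C_2^3$ in $L_9$ is therefore $729/9=81$, in agreement with the table
in~\cite{GR}.
\end{example}

\end{document}
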